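# Short proofs of sharp asymmetric trading prophet inequalities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aggarwal, Gupta, Wang and Zhao proved that a trader with capacity one and one initial item, facing independent pairs of buying and selling prices, can earn 1/22 of a prophet's expected profit. We obtain the optimal fraction 1/3 from a single telescoping identity. We also give an elementary proof of their large-capacity guarantees for i.i.d. prices, which removes the logarithmic factors.

## 1. Model and results

There are $T$ rounds. A trader starts with $B_0$ items and may hold at most $B\ge B_0$. In round $t$ she sees a pair $(b_t,s_t)$. Inventory permitting, she then buys one item for $b_t$, sells one for $s_t$, or skips. Her profit is revenue minus cost, and leftover items are worthless.

The pairs are independent across rounds and have known distributions, with $b_t\in[0,\infty]$, $s_t\ge0$ and $\mathbb E s_t<\infty$. The two prices in a pair may be arbitrarily correlated, and $b_t<s_t$ is allowed. Prices are *symmetric* if $b_t=s_t$ always. As in [1], we normalize so that $B_0\le T$ and $B\le B_0+T$.

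We write ALG for the expected profit of an online policy. We write OPT for that of the *prophet*, who obeys the same constraints but knows all prices in advance. We assume $B_0\ge1$, since otherwise no positive fraction of OPT can be guaranteed [1, Theorem 1.1].

### Previous results

For symmetric prices and unit capacity, Correa et al. [2] introduced the problem and obtained the fraction 1/2 for i.i.d. prices. Azar, Buchbinder, Levin and Vardi [3] obtained 1/3 for independent symmetric prices with one initial item, and proved that 1/3 is best possible.

The asymmetric model is due to Aggarwal, Gupta, Wang and Zhao [1]. I know of no later improvement or simplification of their results. The recent papers [4, 5] study different trading models.

### What is new

| Setting | Fraction of OPT in [1] | Here |
|---|---|---|
| Independent, $B=B_0=1$ | $1/22$ (Thm. 1.2) | $1/3$ |
| I.i.d., $B=B_0=1$ | $1/4$ (Thm. 1.3) | $1/2$ |
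| I.i.d. | $1-O(\log B_0/\sqrt{B_0})$ (Thm. 1.4) | $1-O(1/\sqrt{B_0})$ |
| I.i.d., symmetric | $1-O(\log B/\sqrt B)$ (Thm. 1.5) | $1-O(1/\sqrt B)$ |

In the last column, both constants and both rates are optimal. The two main theorems are the following.

**Theorem 1.** *If $B=B_0=1$, a deterministic threshold policy has $\mathrm{ALG}\ge\mathrm{OPT}/3$.*

The proof of 1/22 in [1] uses a linear program over buy–sell pairs, uncrossing, an interval decomposition, contention resolution, and a mixture of three algorithms. The proof in Section 2 needs none of these.

**Theorem 2.** *For i.i.d. pairs, some online policy has $\mathrm{ALG}\ge(1-9/m)\,\mathrm{OPT}$ with $m=\lfloor\sqrt{B_0}\rfloor$. If the prices are also symmetric and $B\ge2$, this holds with $m=\lfloor\sqrt{B/2}\rfloor$.*

The analysis in [1] uses Freedman's and Bernstein's inequalities and a chain of comparisons between random walks. In Section 3 we instead split the inventory into two bins. One bin only drains, and the other performs an unbiased walk. Three short estimates then suffice.

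Section 4 proves the second row of the table and reproves the large-capacity lower bounds of [1]. Theorems 1 and 2 do not depend on it. No result of [1] is used in any proof.

## 2. Proof of Theorem 1

We use the usual backward-induction thresholds. We also use the "threshold plus surplus" accounting familiar from the classical prophet inequality [6].

Set $p_T=0$, and for $t=T,\dots,1$ define
$$
u_t=\mathbb E(s_t-p_t)^+,\qquad v_t=\mathbb E(p_t-b_t)^+,\qquad p_{t-1}=p_t+u_t-v_t .
$$
If $p_t\ge0$ then $v_t\le p_t$, so by induction all $p_t$ are nonnegative. With $U=\sum_t u_t$ and $V=\sum_t v_t$, the recursion gives $p_0+V=U$.

**Policy.** If you hold the item, sell when $s_t\ge p_t$. If you do not, buy when $b_t\le p_t$.

**The identity.** Consider any trader, online or not, and let $x_t\in\{0,1\}$ be her inventory after round $t$. Define her *wealth* $W_t$ as her profit so far plus $p_tx_t$. Then $W_0=p_0$, and $W_T$ is her final profit. Since $p_t-p_{t-1}=v_t-u_t$,
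$$
W_t-W_{t-1}=x_{t-1}(v_t-u_t)+
\begin{cases}
s_t-p_t&\text{if she sells,}\\
p_t-b_t&\text{if she buys,}\\
0&\text{if she skips.}
\end{cases}
\tag{1}
$$

**The policy's profit.** For our policy, $x_{t-1}$ is independent of $(b_t,s_t)$. Given $x_{t-1}=1$, the expectation of (1) is $(v_t-u_t)+u_t=v_t$. Given $x_{t-1}=0$, it is also $v_t$. Hence
$$\mathrm{ALG}=p_0+V=U.$$

**The prophet's profit.** For every trader and every outcome, (1) is at most $v_t+(s_t-p_t)^++(p_t-b_t)^+$. This bound has expectation $u_t+2v_t$. Hence
$$
\mathrm{OPT}\le p_0+U+2V=3U-p_0\le3\,\mathrm{ALG}.\qquad\blacksquare
$$

By the lower bound of [3], the constant cannot be improved, even for symmetric prices.

## 3. Proof of Theorem 2

From [1] we keep the relaxation, the independent labels, the sell-only final phase, and the accounting by missed purchases and leftovers. The new ingredient is the split into two bins.

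### 3.1 Replacing the prophet by a rule

A *rule* labels a price pair $(b,s)$ as buy, sell or skip, possibly at random. Let $\alpha$ and $\beta$ be the probabilities of the labels sell and buy. Put
$$
\bar s=\mathbb E[s\mid\text{sell}],\qquad \bar b=\mathbb E[b\mid\text{buy}],\qquad \Gamma=\alpha T,
$$
where a mean conditioned on a null event is $0$. The *value* of the rule is $L=T(\alpha\bar s-\beta\bar b)$.

Call the rule *normal* if $T(\alpha-\beta)=B_0$ and $\bar s\ge\bar b$. For a normal rule, $\Gamma\ge B_0$ and
$$
L=\Gamma(\bar s-\bar b)+B_0\bar b=\beta T(\bar s-\bar b)+B_0\bar s,
\tag{2}
$$
where all four terms are nonnegative.

**Lemma 3.** *Some normal rule has $L\ge\mathrm{OPT}$. For symmetric prices it can be chosen with $\Gamma\ge B/2$.*

*Proof.* Pick a uniformly random round. Take as the rule the conditional law of the prophet's action in that round, given that round's pair. Its value is OPT. The prophet's sales exceed her purchases by at most $B_0$, so $T(\alpha-\beta)\le B_0$.

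Now overwrite the label by sell with probability $\theta$. This cannot lower the value, since prices are nonnegative. At $\theta=1$ we get $T(\alpha-\beta)=T\ge B_0$, so some $\theta$ gives $T(\alpha-\beta)=B_0$.

If now $\bar b>\bar s$, turn every buy into a skip, and turn each sell into a skip with probability $\beta/\alpha$. This preserves $\alpha-\beta$, raises the value by $\beta T(\bar b-\bar s)$, and makes the rule normal.

For symmetric prices, further replace each skip by a fair coin flip between buy and sell. This preserves $L$ and $\alpha-\beta$, and makes $\alpha+\beta=1$. Thus $\Gamma=(T+B_0)/2\ge B/2$. If this leaves $\bar b>\bar s$, draw the labels independently of the price, with the same probabilities. Both conditional means then become the mean price, which lies between the old $\bar s$ and $\bar b$. The rule is then normal, and its value has not dropped. $\blacksquare$

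### 3.2 Following a rule online

**Proposition 4.** *For every normal rule and every integer $m$ with $1\le m\le\min(B,\sqrt\Gamma)$, some online policy has $\mathrm{ALG}\ge(1-9/m)L$.*

Theorem 2 follows at once from Lemma 3 and Proposition 4.

*Proof.* Assume $m\ge10$, since otherwise doing nothing suffices.

**Policy.** Put $\min(B_0,m)$ items on a *shelf* of capacity $m$. Put the other $(B_0-m)^+$ items in a *reserve*, which is never refilled. The total inventory then never exceeds $\max(B_0,m)\le B$.

Label each arriving pair by the rule. Send buy labels to the shelf. Send each sell label to the shelf with probability $\beta/\alpha$, and to the reserve otherwise. Each round is thus, independently of the others,

- a shelf buy with probability $\beta$,
- a shelf sell with probability $\beta$,
- a reserve sell with probability $\alpha-\beta=B_0/T$,

and otherwise a skip. Execute each label if its bin allows it, except that buy labels are ignored in the last $n=\min(T,\lceil3m/\beta\rceil)$ rounds. If $\beta=0$, take $n=T$.

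**Accounting.** Let $R$ be the expected number of unexecuted buy labels, and let $F$ be the expected final inventory. In expectation the policy makes $\beta T-R$ purchases, and therefore $B_0+\beta T-R-F=\Gamma-R-F$ sales.

Given the current label, whether it is executed is independent of the current prices. So purchases cost $\bar b$ on average, sales earn $\bar s$ on average, and
$$
L-\mathrm{ALG}=R(\bar s-\bar b)+F\bar s .
$$
By (2), both $\Gamma(\bar s-\bar b)$ and $B_0\bar s$ are at most $L$. It therefore suffices to prove
$$
R\le 6\Gamma/m\qquad\text{and}\qquad F\le 3B_0/m. \tag{3}
$$

**Missed purchases.** In the first $T-n$ rounds, the shelf level $Y$ is an unbiased walk on $\{0,\dots,m\}$, with steps out of this range blocked. Run a second such walk $Z$ on the same labels, from an independent uniform start.

The transition matrix is symmetric, so $Z$ stays uniform. It thus has at most $\beta T/(m+1)$ blocked buys in expectation. The distance $|Y-Z|$ never increases, and it drops by one whenever $Y$ is blocked and $Z$ is not. So $Y$ has at most $m$ more blocked buys than $Z$.

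The last $n$ rounds contain $\beta n\le3m+1$ buy labels in expectation. Using $m^2\le\Gamma$,
$$
R\le\frac{\beta T}{m+1}+m+(3m+1)\le\frac\Gamma m+5m\le\frac{6\Gamma}m .
$$

**Leftovers in the reserve.** The number $N$ of reserve sell labels is binomial with mean $B_0$, so its variance is at most $B_0$. Since $(z-m)^+\le z^2/(4m)$ for all real $z$, the expected leftover is
$$
\mathbb E(B_0-N-m)^+\le\frac{\mathbb E(B_0-N)^2}{4m}\le\frac{B_0}{4m}.
$$

**Leftovers on the shelf.** If $\beta T<3m$, then $B_0=\Gamma-\beta T>m^2-3m\ge m^2/2$. In this case the leftover is at most $m\le2B_0/m$.

Otherwise $\beta n\ge3m$. Let $N'\sim\mathrm{Bin}(n,\beta)$ count the shelf sell labels in the last $n$ rounds. The expected leftover is at most
$$
\mathbb E(m-N')^+\le\mathbb E\,2^{m-N'}=2^m(1-\beta/2)^n\le(2e^{-3/2})^m\le2^{-m}\le B_0/m .
$$

Adding the two bins gives $F\le3B_0/m$, which completes the proof of (3). $\blacksquare$

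**Remark.** The general i.i.d. theorem of [1] (Theorem 3.2 there) obtains the fraction $1-O(\log B/\sqrt\Gamma+1/B)$ of a linear programming optimum. In our language, that optimum is a rule of maximum value subject to $T(\alpha-\beta)=B_0$. Such a rule is normal, by the improvement step in Lemma 3. Proposition 4 with $m=\min(B,\lfloor\sqrt\Gamma\rfloor)$ therefore shows that our policy earns the fraction $1-O(1/\sqrt\Gamma+1/B)$ of the same benchmark.

## 4. Complements

### 4.1 The rates in Theorem 2 are optimal

The next statement gives both Theorem 1.4(b) and Theorem 1.5(b) of [1]. The instance is essentially theirs. Two-scenario arguments of this kind appear in [1] and, for the multi-secretary problem, in [7, Lemma 1].

**Proposition 5.** *There is an absolute constant $c>0$ with the following property. For all large $k$, with $B_0=k$ and any $B\in\{3k,3k+1,3k+2\}$, there is a symmetric i.i.d. instance on which every online policy has $\mathrm{ALG}\le(1-c/\sqrt k)\,\mathrm{OPT}$.*

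*Proof.* Take $T=B-k$, so that the capacity never binds. Let the price $q_t$ be $0,1,2$ with probabilities $\frac14-k^{-1/2}$, $k^{-1/2}$, $\frac34$. Let $N_i$ count the rounds with price $i$. Since $\mathrm{OPT}\le2T=O(k)$, it suffices to show that $\mathrm{OPT}-\mathrm{ALG}=\Omega(\sqrt k)$.

**The online trader.** Let $a_t=1,-1,0$ for a sale, a purchase and a skip. Her profit is $P=\sum q_ta_t$, and $\sum a_t\le k$. Among the first $k$ rounds, let $K_A$ count those with price 1 in which she does not sell. Let $K_B$ count those with price 1 in which she does not buy. Bounding term by term,
$$
P\le N_1+2N_2-K_A,\qquad P\le2k-\sum_t(2-q_t)a_t\le2k+2N_0+N_1-K_B. \tag{4}
$$

**The prophet.** Plan A buys at price 0 and tries to sell at 1 and 2. Plan B buys at 0 and 1 and tries to sell at 2. If inventory could go negative, their final inventories would be
$$D_A=k-T+2N_0\quad\le\quad D_B=k+T-2N_2.$$

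The true inventory of a plan obeys $X_t=(X_{t-1}+\xi_t)^+$, where $\xi_t=\pm1$ is the intended change. Unrolling this recursion shows that $X_T$ is the maximum of the plan's $D$ and the largest suffix sum of $(\xi_t)$, including the empty suffix. The number of failed sales is $X_T-D$.

Let $M$ be the largest suffix sum for plan B. It also bounds that of plan A. For plan B we have $\mathbb E2^{\xi_t}=7/8$, so
$$\mathbb EM\le\mathbb E2^M\le\sum_{j\ge0}(7/8)^j=8.$$

If $D_A>0$, plan A fails at most $M$ sales and earns at least $N_1+2N_2-2M$. If $D_B<0$, plan B ends with at most $M$ items and earns at least $2k+2N_0+N_1-2M$. These two events are disjoint, and the prophet's profit $P^*$ is always at least $P$. So (4) gives
$$
P^*-P+2M\ \ge\ K_A\mathbf 1[D_A>0]+K_B\mathbf 1[D_B<0]. \tag{5}
$$

**Both events remain likely after round $k$.** Call the first $k$ rounds *typical* if they contain at least $k/4-2\sqrt k$ zeros, at least $\sqrt k/2$ ones, and at least $3k/4-\sqrt k$ twos. By Chebyshev's inequality, for $k\ge256$ this has probability at least $1-\frac14-\frac4{\sqrt k}-\frac14\ge\frac14$. A typical start has $K_A+K_B\ge\sqrt k/2$.

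After a typical start, $D_A>0$ holds if the number of later zeros exceeds its mean by $4\sqrt k$. Likewise, $D_B<0$ holds if the number of later twos exceeds its mean by $4\sqrt k$. Both counts are binomial with variance $(3/16+o(1))k$. By the central limit theorem, for large $k$ each deviation has probability at least an absolute constant $c_0>0$.

The later prices are independent of the first $k$ prices and actions. Taking expectations in (5) therefore gives $\mathrm{OPT}-\mathrm{ALG}+16\ge c_0\sqrt k/8$. $\blacksquare$

### 4.2 The exact constant for i.i.d. pairs and unit capacity

Theorem 1 already improves the fraction 1/4 of [1]. The exact answer takes only a few more lines.

**Proposition 6.** *For i.i.d. pairs and $B=B_0=1$, some online policy has $\mathrm{ALG}\ge\mathrm{OPT}/2$. The constant is optimal.*

*Proof.* Take the rule from Lemma 3 and execute every label that the inventory allows. Let $h_t$ be the probability of holding the item after round $t$. Put $\lambda=\alpha+\beta\in(0,1]$, so that $\lambda T=2\Gamma-1=2\beta T+1$. Then
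$$h_0=1,\qquad h_t-h_{t-1}=\beta-\lambda h_{t-1}.$$
Since $(1-\lambda)^T\le e^{1-2\Gamma}\le1/(2\Gamma)$, solving the recursion gives
$$
h_T=\frac{\beta+\alpha(1-\lambda)^T}{\lambda}\le\frac{\beta+1/(2T)}{\lambda}=\frac12 .
$$
Summing the recursion gives $\lambda\sum_t h_{t-1}=\beta T+1-h_T\ge\lambda T/2$. Hence the expected number of sales is $S=\alpha\sum_t h_{t-1}\ge\Gamma/2$. The expected number of purchases is $S-1+h_T$. By (2),
$$\mathrm{ALG}=S(\bar s-\bar b)+(1-h_T)\bar b\ge L/2\ge\mathrm{OPT}/2.$$

For optimality we use an example in the style of [2]. Take symmetric prices $0,1,2$ with probabilities $\varepsilon,1-2\varepsilon,\varepsilon$, and value the item at 1. An online trader's wealth starts at 1 and grows by at most $\varepsilon$ per round in expectation, whether or not she holds the item. So $\mathrm{ALG}\le1+\varepsilon T$.

The prophet can collect every price increase between consecutive rounds, so $\mathrm{OPT}\ge2\varepsilon(1-\varepsilon)(T-1)$. Let $T\to\infty$ and then $\varepsilon\to0$. $\blacksquare$

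## References

1. G. Aggarwal, A. Gupta, Y. Wang, M. Zhao. *Asymmetric Trading Prophets.* arXiv:2607.01516, 2026.
2. J. Correa, A. Cristi, P. Dütting, M. Hajiaghayi, J. Olkowski, K. Schewior. *Trading Prophets.* EC 2023; arXiv:2305.15566.
3. Y. Azar, N. Buchbinder, R. Levin, O. Vardi. *Trading Prophets with Initial Capital.* arXiv:2510.16516, 2025.
4. X. Chen, X. Hu, C. Wang, Q. Ye. *Optimal Prophet Inequalities for Gain from Trade.* arXiv:2609.30742, 2026.
5. I. R. Cohen. *Balanced Posted Prices in Stationary Two-Sided Markets.* arXiv:2610.31153, 2026.
6. E. Samuel-Cahn. *Comparison of threshold stop rules and maximum for independent nonnegative random variables.* Annals of Probability 12 (1984), 1213–1216.
7. A. Arlotto, I. Gurvich. *Uniformly bounded regret in the multi-secretary problem.* Stochastic Systems 9 (2019); arXiv:1710.07719.
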